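\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bv}{\bar\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of correlation asymptotics for semiflows with finite and infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Melbourne and Terhesiu on correlations for suspension semiflows over Gibbs-Markov maps. The finite and infinite measure results both follow from one comparison with a scalar function determined by the distribution of the roof. At time $t$, the Laplace transform is inverted along the line $\Re s=1/t$, where ordinary derivatives can be estimated. No Wiener lemma or perturbation theory of eigenvalues is needed.

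The required Dolgopyat-type estimate is proved directly from a pair of periods with Diophantine ratio. In the infinite measure case, the argument also improves the error term.
\end{abstract}

\paragraph{AMS Subject Classifications:} 37A25, 37A40, 60K05

\section{Introduction}

The subject of this paper is the precise speed of mixing for nonuniformly expanding semiflows. We first recall what is known for maps.

Young~\cite{Young} derived polynomial upper bounds on correlations from the tail of a return time. Sarig~\cite{Sarig} and Gou\"ezel~\cite{G04} identified the leading term by means of renewal sequences of operators. When the invariant measure is infinite, correlations have to be rescaled before they have a nonzero limit. Here the basic results are those of Melbourne and Terhesiu~\cite{MT12}, modelled on the renewal theorems of Garsia and Lamperti~\cite{GL} and Erickson~\cite{Erickson}.

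For semiflows one must also control high frequencies. The method of Dolgopyat~\cite{D98} does this, and leads to the upper bounds in~\cite{M07,M09,M18}. Asymptotics were obtained in~\cite{MT17}, with one main theorem for infinite measure and one for finite measure. The first was extended to non-Markov systems in~\cite{BMT}, and mixing without rates is now known under weaker hypotheses~\cite{DN,MT20}. For the second we know of no proof other than the original, which occupies eight sections and an appendix.

Here we prove both theorems of~\cite{MT17} in full by a single, much shorter argument. The results taken from elsewhere are bounded distortion and the spectral gap for a Gibbs-Markov map, and the theorems of Karamata and Potter on regular variation.

\subsection{An illustrative example}

Take the intermittent map equal to $x(1+(2x)^{1/\beta})$ on $[0,\frac12)$ and $2x-1$ on $[\frac12,1]$. Suspend it under a positive H\"older function, and assume that two periods have Diophantine ratio. The time $\varphi$ between visits to the section $[\frac12,1]$ has tail asymptotic to a multiple of $t^{-\beta}$, see~\cite[Section~2.1]{MT17}. For regular observables $v,w$ supported near this section, with nonzero integrals, the theorems below give
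\begin{align*}
\textstyle\int v\,w\circ f_t-\int v\int w&\textstyle\sim c\,t^{-(\beta-1)}\int v\int w &&(\beta>1),\\
\textstyle\int v\,w\circ f_t&\textstyle\sim c\,t^{-(1-\beta)}\int v\int w &&(\tfrac12<\beta<1).
\end{align*}
At $\beta=1$, the power of $t$ in the second line becomes $1/\log t$.

\subsection{Ingredients of the proofs}

As in~\cite{BMT}, the starting point is Pollicott's formula~\cite{Pollicott} for the Laplace transform of the correlation function. There are three further steps.

\begin{itemize}
\item[(i)] \emph{Inversion along $\Re s=1/t$.} On the imaginary axis, where~\cite{BMT,MT17} work, the transform has limited smoothness and is singular at $0$. On $\Re s=1/t$ we can differentiate more than $\beta$ times and integrate absolute values. Only pointwise bounds on derivatives are needed, and such bounds pass to inverses by the quotient rule. This replaces the ``first main lemma'' and the Wiener lemma in~\cite{MT17}. It also makes a separate argument for $\beta=1$ unnecessary. The idea of estimating a generating function, or its derivative, just inside its domain is an old one; for infinite measure maps it appears in~\cite{MT13,T15}.

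\item[(ii)] \emph{A rank one formula at low frequencies.} The Sherman--Morrison formula from linear algebra isolates the singular term $(1-\int e^{-s\varphi})^{-1}$. Its role is that of Gou\"ezel's expansion of the leading eigenvalue~\cite{G10}. The result is Theorem~\ref{thm-comp}, which covers both types of measure and involves no truncated semiflow.

\item[(iii)] \emph{An $L^2$ identity at high frequencies.} The resolvent bound in Lemma~\ref{lem-D} is of the type introduced in~\cite{D98,M07}, and like those papers we use small cylinders to relate integrals to pointwise values. We obtain the bound by making quantitative the classical argument that rules out the eigenvalue $1$.
\end{itemize}

The theorems are stated in Section~\ref{sec-main}. Part~\ref{part-red} reduces them to scalar calculations. These are done in Part~\ref{part-inf} for infinite measure and in Part~\ref{part-fin} for finite measure.

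\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$ for a constant $C$ that does not depend on $s$, $t$ or the observables. The minimum of $x$ and $y$ is $x\wedge y$. We write $\hat f(s)=\int_\R e^{-sx}f(x)\,dx$, extending functions on $(0,\infty)$ by zero. Integrals with respect to $\mu$ are over $Y$ unless indicated otherwise.

\section{Statement of the main results}\label{sec-main}

\paragraph{Gibbs-Markov maps}
Let $F$ preserve the probability measure $\mu$ on $Y$. Let $\alpha$ be a countable partition of $Y$ into sets of positive measure, each mapped bijectively onto $Y$. For $\theta\in(0,1)$, put $d_\theta(y,y')=\theta^n$, where $n\ge0$ is the first time at which $F^ny$ and $F^ny'$ belong to different elements of $\alpha$. This time is assumed finite when $y\ne y'$. The space $F_\theta(Y)$ of $d_\theta$-Lipschitz functions $v:Y\to\C$ has norm $\|v\|_\theta=|v|_\infty+|v|_\theta$, where $|v|_\theta$ is the Lipschitz constant.

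We suppose that $F$ is a \emph{full branch Gibbs-Markov map}: for some $\theta_0\in(0,1)$, the restrictions of $g=\log\frac{d\mu}{d\mu\circ F}$ to the elements of $\alpha$ have uniformly bounded $d_{\theta_0}$-Lipschitz constants.

\paragraph{Suspension semiflows}
Let $\varphi:Y\to\R^+$ be a roof function, with $\inf\varphi>2$ as in~\cite{MT17}. The semiflow $f_t(y,u)=(y,u+t)$ acts on $Y^\varphi=\{(y,u):0\le u\le\varphi(y)\}$, where $(y,\varphi(y))$ is identified with $(Fy,0)$. It preserves $\mu^\varphi=\mu\times{\rm Lebesgue}$. When $\bv=\int\varphi\,d\mu$ is finite, we divide this measure by $\bv$. The standing hypotheses are:
\begin{itemize}
\item[(A1)] For some $C_0>0$ and every $a\in\alpha$, the $d_{\theta_0}$-Lipschitz constant of $\varphi|_a$ is at most $C_0\inf_a\varphi$.
\item[(A2)] The sums $\tau_1,\tau_2$ of $\varphi$ over some two periodic orbits of $F$ have Diophantine ratio. That is, for some $\nu>0$ we have $|n\tau_1/\tau_2-n'|\gg|n|^{-\nu}$ for all integers $n\neq0$ and $n'$.
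\end{itemize}

\paragraph{Observables}
Observables are real and vanish outside $\tilde Y=Y\times[0,1]$. We write $v\in F_\theta(\tilde Y)$ if $\|v\|_\theta=|v|_\infty+\sup_u|v(\cdot,u)|_\theta$ is finite. We write $w\in L^{\infty,m}(\tilde Y)$ if $w$ has support in $Y\times(0,1)$ and $|w|_{\infty,m}=\max_{0\le j\le m}|\partial_u^jw|_\infty$ is finite. Set
\[
\rho_{v,w}(t)=\int_{Y^\varphi}v\,w\circ f_t\,d\mu^\varphi,\qquad
\bar v=\int_{Y^\varphi}v\,d\mu^\varphi,\qquad
\bar w=\int_{Y^\varphi}w\,d\mu^\varphi.
\]
In both theorems $\theta\in(0,1)$ is arbitrary, and the estimates hold for all $v\in F_\theta(\tilde Y)$, $w\in L^{\infty,m}(\tilde Y)$ and $t\ge1$.

\begin{thm}[Infinite measure]\label{thm-inf}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] Let $\varphi\notin L^1$ and $\mu(\varphi>t)=\ell(t)t^{-\beta}$, with $\beta\in(\frac12,1]$ and $\ell$ slowly varying. If $\beta<1$, put $\tilde\ell=\ell$ and $d_\beta=\frac1\pi\sin\beta\pi$. If $\beta=1$, put $\tilde\ell(t)=\int_1^t\ell(x)x^{-1}dx$ and $d_\beta=1$. There are $m\ge1$ and a function $\omega(t)\to0$ such that
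\[
|\tilde\ell(t)t^{1-\beta}\rho_{v,w}(t)-d_\beta\bar v\bar w|\le\|v\|_\theta|w|_{\infty,m}\,\omega(t).
\]
\item[(b)] Let $\mu(\varphi>t)=ct^{-\beta}+O(t^{-q})$, with $c>0$, $\beta\in(\frac12,1)$ and $q\in(1,2\beta]$. Put $\kappa=\beta-(2\beta-1)(1+\beta-q)$. There are $m\ge1$ and real constants $d_1=c^{-1}d_\beta,d_2,\dots$ such that
\[
\rho_{v,w}(t)=\bar v\bar w\sum_{j\ge1,\ j(1-\beta)<\kappa}d_jt^{-j(1-\beta)}+O(\|v\|_\theta|w|_{\infty,m}\,t^{-\kappa}).
\]
\end{itemize}
\end{thm}

For integrable $\varphi$, let
\[
\zeta(t)=\int_t^\infty\mu(\varphi>x)\,dx,\qquad
\xi_{\beta,\epsilon}(t)=\begin{cases}t^{-(\beta-\epsilon)},&\beta\ge2,\\ t^{-(2\beta-2)},&1<\beta<2.\end{cases}
\]

\begin{thm}[Finite measure]\label{thm-fin}
Assume (A1) and (A2), and let $\mu(\varphi>t)=O(t^{-\beta})$ with $\beta>1$. For each $\epsilon>0$ there is $m\ge1$ such that:
\begin{itemize}
\item[(a)] $\rho_{v,w}(t)-\bar v\bar w=\bv^{-1}\bar v\bar w\,\zeta(t)+O(\|v\|_\theta|w|_{\infty,m}\,\xi_{\beta,\epsilon}(t))$.
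\item[(b)] If $\bar v\bar w=0$, then $\rho_{v,w}(t)=O(\|v\|_\theta|w|_{\infty,m}\,t^{-(\beta-\epsilon)})$.
\end{itemize}
\end{thm}

\begin{rmk}
These results contain~\cite[Theorems~2.2 and~2.4]{MT17}. Bounded ranges of $t$, including $0<t<1$, are covered by $|\rho_{v,w}(t)|\le|v|_\infty|w|_\infty$, so only large $t$ needs attention. In place of $\kappa$, the papers~\cite{BMT,MT17} have the exponent $\kappa_0=\beta(1-q^{-1}(2\beta-1))$, up to an $\epsilon$. Ours is larger, since
\[
\kappa-\kappa_0=(2\beta-1)(q-1)(q-\beta)/q>0.
\]
For $q=2\beta$ we get $\beta^2+(1-\beta)^2$ instead of $\frac12$.
\end{rmk}

\begin{rmk}
A footnote in~\cite{BMT} says that (A2) should be replaced by a condition on three periods. Indeed, two periods do not exclude the approximate eigenfunctions of~\cite[Definition~4.2]{MT17}, whose eigenvalues have arbitrary phase. Our argument concerns only the eigenvalue $1$, and (A2) suffices as originally stated. The alternative hypotheses work too, see Remark~\ref{rmk-alt}.
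\end{rmk}

\part{Reduction to a scalar problem}\label{part-red}

In this part we allow the tail hypothesis of either theorem. Write $G(x)=\mu(\varphi>x)$. Fix a noninteger $p$, with $p\in(\frac12,\beta)$ in the infinite case and $p\in(1,\beta]$ in the finite case, and put $k=\lceil p\rceil$. Then $G(x)\ll x^{-p}$, so
\begin{equation}\label{eq-mom}
\int(\varphi\wedge t)^k\,d\mu=\int_0^tkx^{k-1}G(x)\,dx\ll t^{k-p}.
\end{equation}
Fix also $\eta\in(0,\frac12)$. Increasing $\theta$ decreases $\|v\|_\theta$, so we may assume $\theta\ge\theta_0^\eta$. The observables are normalised so that $\|v\|_\theta\le1$ and $|w|_{\infty,m}\le1$.

A point $s$ of $\HH=\{\Re s>0\}$ is always written as
\[
s=1/t+ib.
\]
Thus $s$ determines $t$, and $t|s|\ge1$.

\section{Transfer operators and Laplace transforms}

\paragraph{Transfer operators}
Let $y_a$ be the preimage of $y$ in $a\in\alpha$, and let $\pi_a(y)=e^{g(y_a)}$. The transfer operator of $F$ is $(Rv)(y)=\sum_a\pi_a(y)v(y_a)$. Put $Pv=\int v\,d\mu$. We use the following standard facts~\cite[Chapter~4]{Aaronson},~\cite{AD}, in which $\gamma<1$ and $\|\cdot\|$ is the operator norm on $F_\theta(Y)$:
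\begin{equation}\label{eq-GM}
\sum_a\pi_a=1,\qquad \inf\pi_a>0,\qquad\|\pi_a\|_\theta\ll\mu(a),\qquad\|R^n-P\|\ll\gamma^n.
\end{equation}
For $s\in\HH$, define
\[
\hat R(s)v=R(e^{-s\varphi}v),\qquad\Delta(s)=R-\hat R(s),\qquad I_j(x)=\int_0^xu^je^{-su}\,du.
\]
Since $|e^{-su}|=e^{-u/t}$, we have $|I_j(x)|\ll(x\wedge t)^{j+1}$. One integration by parts then gives $|sI_j(x)|\ll(x\wedge t)^j$. Hence
\begin{equation}\label{eq-I}
|I_j(x)|\ll(x\wedge t)^j(x\wedge|s|^{-1}),\qquad j\ge0.
\end{equation}

\begin{lemma}\label{lem-R}
The family $\hat R(s):F_\theta(Y)\to F_\theta(Y)$ is analytic on $\HH$, and for $1\le j\le k$:
\begin{itemize}
\item[(a)] $|\hat R(s)v|_\theta\le\theta|v|_\theta+O((1+|s|)|v|_\infty)$ for $v\in F_\theta(Y)$.
\item[(b)] $\|\Delta(s)\|\ll\int(|s|\varphi)\wedge(|s|\varphi)^\eta\,d\mu$.
\item[(c)] $\|\Delta^{(j)}(s)\|\ll(t|s|)^\eta\int(\varphi\wedge t)^j\,d\mu$.
\item[(d)] $\|(\Delta(s)/s)^{(j)}\|\ll(t|s|)^\eta\int(\varphi\wedge t)^j(\varphi\wedge|s|^{-1})\,d\mu$.
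\end{itemize}
\end{lemma}

\begin{proof}
Up to sign, each of the four operators has the form
\[
R(h(\varphi)v)(y)=\sum_ac_a(y)v(y_a),\qquad c_a(y)=\pi_a(y)h(\varphi(y_a)).
\]
Here $|h|\ll H$ and $x|h'(x)|\ll H(x)B(x)$, for the nondecreasing functions $H$ and $B\ge1$ in the table.
\[
\begin{array}{c|c|c|c}
 &h(x)&H(x)&B(x)\\ \hline
\text{(a)}&e^{-sx}&1&1+|s|x\\
\text{(b)}&1-e^{-sx}&(|s|x)\wedge1&1+|s|x\\
\text{(c)}&x^je^{-sx}&(x\wedge t)^j&t|s|\\
\text{(d)}&I_j(x)&(x\wedge t)^j(x\wedge|s|^{-1})&t|s|
\end{array}
\]
Let $x_a=\inf_a\varphi$. By (A1), $\varphi(a)\subset[x_a,(1+C_0)x_a]$, and on this interval $H$ and $B$ vary by a bounded factor. Therefore
\[
|h(\varphi(y_a))-h(\varphi(y_a'))|\ll H(x_a)\min\{1,B(x_a)d_{\theta_0}(y,y')\}\le H(x_a)B(x_a)^\eta d_\theta(y,y').
\]
By~\eqref{eq-GM},
\[
\sum_a\|c_a\|_\theta\ll\sum_a\mu(a)H(x_a)B(x_a)^\eta\le\int H(\varphi)B(\varphi)^\eta\,d\mu.
\]
In case (a) the integral is $O(1+|s|)$, because $\eta<p$. So the series for $\hat R(s)$ converges in norm locally uniformly on $\HH$. This gives analyticity and justifies termwise differentiation. Since $|v(y_a)-v(y'_a)|\le\theta|v|_\theta d_\theta(y,y')$, all four estimates follow; for (a) we also use $\sum_a|c_a|\le1$.
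\end{proof}

Part (a) and the bound $|\hat R(s)v|_\infty\le e^{-2/t}|v|_\infty$ show that $\|\hat R(s)^n\|$ decays exponentially for each $s\in\HH$. Thus $\hat T(s)=(I-\hat R(s))^{-1}=\sum_{n\ge0}\hat R(s)^n$ is analytic on $\HH$.

\paragraph{Laplace transforms}
Extend $w$ by zero to $Y\times\R$, let $\varphi_n=\sum_{i<n}\varphi\circ F^i$, and define
\[
r(x)=\sum_{n\ge0}\int\!\!\int_0^1v(y,u)\,w(F^ny,u+x-\varphi_n(y))\,du\,d\mu(y),\qquad x\in\R.
\]
For each $(y,u,x)$ at most one $n$ contributes. The function $r$ is bounded and continuous, and vanishes for $x\le-1$. For $x\ge0$ it equals $\rho_{v,w}(x)$ in the infinite case and $\bv\rho_{v,w}(x)$ in the finite case. Set
\[
v_s(y)=\int_0^1e^{su}v(y,u)\,du,\qquad w_s(y)=\int_0^1e^{-su}w(y,u)\,du.
\]
Taking $u+x-\varphi_n(y)$ as a new variable in place of $x$ gives Pollicott's formula
\begin{equation}\label{eq-P}
\hat r(s)=\sum_{n\ge0}\int e^{-s\varphi_n}v_s\;w_s\circ F^n\,d\mu=\int\hat T(s)v_s\;w_s\,d\mu.
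\end{equation}

Given $\delta\in(0,\frac12]$ and a function $\Psi$ analytic near the segment $\{1/t+ib:|b|\le\delta\}$, define
\[
J_t(\Psi)=\frac{(-t)^{-k}}{2\pi}\int_{-\delta}^\delta e^{st}\Psi^{(k)}(s)\,db.
\]
Note that $|e^{st}|=e$. Suppose that $(-x)^ke^{-x/t}f(x)$ is integrable on $\R$ and continuous at $x=t$. Its Fourier transform is $b\mapsto\hat f^{(k)}(s)$, so Fourier inversion gives
\begin{equation}\label{eq-inv}
|f(t)-J_t(\hat f)|\le t^{-k}\int_{|b|>\delta}|\hat f^{(k)}(s)|\,db
\end{equation}
whenever the right side is finite. Applied to powers of $x$, this yields
\begin{equation}\label{eq-power}
J_t(s^{\lambda-1})=t^{-\lambda}/\Gamma(1-\lambda)+O(t^{-k}),\qquad0\le\lambda<1.
\end{equation}

\section{A Dolgopyat-type estimate}

\begin{lemma}\label{lem-D}
For each $\delta>0$ there is $A>0$ such that $\|\hat T(s)\|\ll|b|^A$ for $t\ge1$, $|b|\ge\delta$.
\end{lemma}

\begin{proof}
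In this proof, let $v\in F_\theta(Y)$ satisfy $|v|_\infty=1$, and put $\epsilon=\|(I-\hat R(s))v\|_\theta>0$. By Lemma~\ref{lem-R}(a), $|v|_\theta\le\theta|v|_\theta+O(|b|)+\epsilon$, so $\|v\|_\theta\ll|b|+\epsilon$. It therefore suffices to assume $\epsilon<1$ and to bound $\epsilon$ below by a multiple of a power of $|b|$. We do this by estimating the nonnegative function
\[
\psi=|v\circ F-e^{-s\varphi}v|+1-|v|,
\]
first in the mean and then on the periodic orbits.

Expanding the square and using invariance of $\mu$,
\[
\int|v\circ F-e^{-s\varphi}v|^2\,d\mu\le2\Re\,\langle(I-\hat R(s))v,v\rangle_{L^2(\mu)}\le2\epsilon.
\]
Also $|v|\le R|v|+\epsilon$. Iterating this and using~\eqref{eq-GM},
\[
1=|v|_\infty\le\int|v|\,d\mu+O(|b|\gamma^n)+n\epsilon.
\]
Take $n=\lceil\epsilon^{-1/2}\rceil$. Since $\gamma^n\ll1/n$, the two estimates give $\int\psi\,d\mu\ll|b|\epsilon^{1/2}$.

Let $Z$ be a finite union of partition elements containing the orbits in (A2), and let $Z_0=\bigcap_{n\ge0}F^{-n}Z$. On each element of $Z$, the function $\psi$ has Lipschitz constant $O(|b|)$. The $n$-cylinder $Q$ containing a point $y\in Z_0$ has diameter at most $\theta^n$. It has measure $\int R^n1_Q\,d\mu\ge\lambda^n$, where $\lambda=\min_{a\subset Z}\inf\pi_a>0$. Averaging over $Q$,
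\[
\psi(y)\ll|b|(\theta^n+\lambda^{-n}\epsilon^{1/2}),\qquad n\ge1.
\]
Choose the least $n\ge1$ with $(\theta\lambda)^n\le\epsilon^{1/2}$. With $\sigma=\log\theta/(2\log(\theta\lambda))>0$, we obtain
\begin{equation}\label{eq-psi}
\psi\ll|b|\epsilon^\sigma\quad\text{on }Z_0.
\end{equation}

Let $y$ lie on the $j$th periodic orbit. Applying~\eqref{eq-psi} at each point of the orbit gives $|v(y)-e^{-s\tau_j}v(y)|\ll|b|\epsilon^\sigma$. Since $1-|v(y)|$ obeys the same bound,
\begin{equation}\label{eq-per}
|1-e^{-ib\tau_j}|\le2|1-e^{-s\tau_j}|\ll|b|\epsilon^\sigma,\qquad j=1,2.
\end{equation}
Write $b\tau_j=2\pi(n_j+e_j)$ with $n_j\in\Z$ and $|e_j|\le\frac12$, so that $|e_j|\ll|b|\epsilon^\sigma$. If $n_2=0$, then $|e_2|\gg1$. Otherwise (A2) gives
\[
|e_1|+|e_2|\gg|n_2\tau_1/\tau_2-n_1|\gg|b|^{-\nu}.
\]
In either case $\epsilon\gg|b|^{-(\nu+1)/\sigma}$.
\end{proof}

\begin{rmk}\label{rmk-alt}
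Hypothesis (A2) is used nowhere else, and~\eqref{eq-psi} holds for every finite union $Z$ of partition elements. If instead $(\tau_1-\tau_3)/(\tau_2-\tau_3)$ is Diophantine for three periods, as in~\cite{BMT}, then~\eqref{eq-per} passes to the two differences and the proof ends in the same way.

It also suffices that some $Z_0$ carries no approximate eigenfunctions in $F_\theta(Y)$. For if the lemma fails, then for each large integer $N$ there are $s$ and $v$ with $\epsilon<|Nb|^{-N}$. By~\eqref{eq-psi}, the function $u=(v/|v|)^N$ on $Z_0$ has Lipschitz constant $O(|Nb|)$ and satisfies $|e^{iNb\varphi}u\circ F-u|\ll|Nb|^{1-N\sigma}$. Extend $u$ to $Y$ using the $1$-Lipschitz retraction that replaces an itinerary, from its first exit from $Z$ onwards, by that of a chosen point of $Z_0$. This produces approximate eigenfunctions with frequencies $Nb$.
\end{rmk}

\section{The comparison theorem}

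Define
\[
\Phi(s)=\int\Delta(s)1\,d\mu=1-\int e^{-s\varphi}\,d\mu=s\hat G(s),\qquad U(x)=\int\varphi\wedge x\,d\mu.
\]
Then $\Re\Phi>0$ on $\HH$, and $\Phi(s)\to0$ as $s\to0$. The function $1/\Phi$ is the Laplace transform of the renewal measure for independent copies of $\varphi$. Write $\tilde v=\int v_0\,d\mu$ and $\tilde w=\int w_0\,d\mu$.

\begin{thm}\label{thm-comp}
For every sufficiently small $\delta>0$ there is $m\ge1$ such that
\[
r(t)=\tilde v\tilde w\,J_t(1/\Phi)+O(t^{-p+k\eta}\log t),\qquad t\ge1/\delta.
\]
\end{thm}

We prepare for the proof with two lemmas on the half-disk $\Omega=\{s\in\HH:|s|<2\delta\}$. It contains the segment defining $J_t$ when $t\ge1/\delta$. From now on $\delta$ is taken small, independently of $v$ and $w$.

\begin{lemma}\label{lem-size}
On $\Omega$ we have $|s|+\|\Delta(s)\|\ll|s|\,U(1/|s|)\ll|\Phi(s)|$.
\end{lemma}

\begin{proof}
Put $x=1/|s|>1$, so that $U(x)\ge1$. In the finite case, $\|\Delta(s)\|\ll|s|$ by Lemma~\ref{lem-R}(b), while $U\le\bv$ and $\Phi(s)/s\to\bv$ as $s\to0$. This proves the claim.

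In the infinite case, regular variation with $\beta>\frac12$ lets us assume that $G(2x')\le2^{-1/2}G(x')$ for all $x'\ge x$. By Lemma~\ref{lem-R}(b), and since $\eta<\frac12$,
\[
\|\Delta(s)\|\ll U(x)/x+\sum_{i\ge0}2^{i\eta}G(2^ix)\ll U(x)/x+G(x)\le2U(x)/x.
\]
Next, $\Re(1-e^{-z})$ is positive on $\HH$, and is $\gg|z|^2$ if moreover $|z|\le2$. Since $G(2x)\ll G(x)-G(2x)$,
\[
V:=\int\bigl((\varphi/x)\wedge1\bigr)^2\,d\mu\ll\int_{\{\varphi\le2x\}}(\varphi/x)^2\,d\mu\ll\Re\Phi(s).
\]
Finally, integrate the inequality $|1-e^{-s\varphi}-s(\varphi\wedge x)|\le3((\varphi/x)\wedge1)^2$ to get $|s|U(x)\le|\Phi(s)|+3V\ll|\Phi(s)|$.
\end{proof}

Define $M=M(s)\ge1$ on $\Omega$ by
\[
M^k=t^{k-p+k\eta}/|s|.
\]
Let $\cA$ be the class of analytic maps $f$ on $\Omega$, with values in $\C$, $F_\theta(Y)$, $L^\infty(Y)$ or the operators on $F_\theta(Y)$, such that
\[
\|f^{(j)}(s)\|\ll M^j,\qquad0\le j\le k.
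\]
By the Leibniz rule, $\cA$ is closed under products as well as sums. It contains $f^{-1}$ whenever $f\in\cA$ and $f^{-1}$ is bounded, because $(f^{-1})^{(j)}$ is a finite sum of terms
\begin{equation}\label{eq-quot}
\pm f^{-1}f^{(i_1)}f^{-1}\cdots f^{(i_n)}f^{-1},\qquad i_1+\dots+i_n=j,\quad i_1,\dots,i_n\ge1.
\end{equation}

\begin{lemma}\label{lem-A}
The functions $\Delta$, $\Phi$, $\Delta/\Phi$ and $s/\Phi$ belong to $\cA$.
\end{lemma}

\begin{proof}
All four are bounded, by Lemma~\ref{lem-size}. In the infinite case $k=1$. By Lemma~\ref{lem-R}(c) and~\eqref{eq-mom}, the derivatives of $\Delta$, $\Phi$ and $s$ are $\ll t^{1-p+\eta}=M|s|\ll M|\Phi|$. Now apply the quotient rule.

In the finite case $\Delta/s$ is bounded. Apply Lemma~\ref{lem-R}(d), followed by H\"older's inequality for the measure $(\varphi\wedge|s|^{-1})\,d\mu$, whose mass is at most $\bv$. For $1\le j\le k$ this gives, by~\eqref{eq-mom},
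\[
\|(\Delta/s)^{(j)}\|\ll t^\eta\Bigl(|s|^{-1}\int(\varphi\wedge t)^k\,d\mu\Bigr)^{j/k}\ll M^j.
\]
So $\Delta/s\in\cA$. Hence $\Phi/s\in\cA$, and so is its bounded inverse $s/\Phi$. The remaining assertions follow by taking products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
\emph{High frequencies.} Let $|b|\ge\delta$. Lemma~\ref{lem-R}(c), H\"older's inequality and~\eqref{eq-mom} give $\|\Delta^{(i)}\|\ll|b|\,t^{\eta+(k-p)i/k}$ for $1\le i\le k$. By~\eqref{eq-quot} and Lemma~\ref{lem-D},
\[
\|\hat T^{(j)}(s)\|\ll|b|^{(k+1)A+k}\,t^{k-p+k\eta},\qquad0\le j\le k.
\]
Also $\|\partial_s^jv_s\|_\theta\ll1$, and $m$ integrations by parts in $u$ give $|\partial_s^jw_s|_\infty\ll|b|^{-m}$. Choose $m\ge(k+1)A+k+2$. Then $|\hat r^{(k)}(s)|\ll b^{-2}t^{k-p+k\eta}$ by~\eqref{eq-P}, and~\eqref{eq-inv} yields
\begin{equation}\label{eq-high}
r(t)=J_t(\hat r)+O(t^{-p+k\eta}).
\end{equation}

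\emph{Low frequencies.} The operator $I-R+P$ is invertible by~\eqref{eq-GM}, and $\|\Delta(s)\|\to0$ as $s\to0$. So $K=(I-R+P+\Delta)^{-1}$ belongs to $\cA$ for small $\delta$. Note that $K1=1-K\Delta1$.

The function $u=\hat Tv_s$ solves $(I-R+\Delta)u=v_s$. Adding $Pu$ to this equation, and integrating it, give respectively
\[
u=Kv_s+(Pu)K1,\qquad P\Delta u=Pv_s.
\]
Substitute the first identity into the second and solve for $Pu$. Then~\eqref{eq-P} becomes
\begin{equation}\label{eq-SM}
\hat r=\int Kv_s\,w_s\,d\mu+\frac{\bigl(Pv_s-P\Delta Kv_s\bigr)\bigl(Pw_s-\int(K\Delta1)\,w_s\,d\mu\bigr)}{\Phi-P\Delta K\Delta1}.
\end{equation}
By Lemma~\ref{lem-A}, both $\Delta$ and $s$ lie in $\Phi\cA$. The denominator therefore equals $\Phi(1-\Phi f)$ with $f\in\cA$. For small $\delta$ we have $|\Phi f|\le\frac12$, so the denominator is nonzero and its reciprocal is
\[
\frac1\Phi+\frac f{1-\Phi f}\in\frac1\Phi+\cA.
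\]
Since $v_s\in v_0+s\cA$ and $w_s\in w_0+s\cA$, the numerator lies in $\tilde v\tilde w+\Phi\cA$, and the first term of~\eqref{eq-SM} lies in $\cA$. Hence $\hat r-\tilde v\tilde w/\Phi\in\cA$, with bounds uniform in $v$ and $w$. Consequently
\[
|J_t(\hat r)-\tilde v\tilde wJ_t(1/\Phi)|\ll t^{-k}\int_{-\delta}^\delta M^k\,db=t^{-p+k\eta}\int_{-\delta}^\delta\frac{db}{|s|}\ll t^{-p+k\eta}\log t.
\]
Combining this with~\eqref{eq-high} proves the theorem.
\end{proof}

\part{Infinite measure}\label{part-inf}

In this part $k=1$, $r(t)=\rho_{v,w}(t)$ and $\tilde v\tilde w=\bar v\bar w$. It remains to evaluate $J_t(1/\Phi)$. Both sections use the bound
\begin{equation}\label{eq-der}
|\Phi'(s)|\le\int\varphi e^{-\varphi/t}\,d\mu\le U(t).
\end{equation}

\section{First order asymptotics}

We have $U(t)=\int_0^tG(x)\,dx$. By Karamata's theorem~\cite[Propositions~1.5.8 and~1.5.9a]{BGT}, $U$ is regularly varying with index $1-\beta$, and
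\begin{equation}\label{eq-U}
U(t)\sim\frac{\ell(t)t^{1-\beta}}{1-\beta}\quad(\beta<1),\qquad U(t)\sim\tilde\ell(t)\quad(\beta=1).
\end{equation}
Since $p<\beta$, Potter's bound~\cite[Theorem~1.5.6]{BGT} gives $U(t)/U(x)\ll(t/x)^{1-p}$ for $1\le x\le t$.

\begin{proof}[Proof of Theorem~\ref{thm-inf}(a)]
For $z=1+i\sigma$ with $\sigma\in\R$, use $\Phi(s)=s^2\hat U(s)$ to write
\[
\Phi_t(z):=\frac{t\,\Phi(z/t)}{U(t)}=z^2\int_0^\infty e^{-zx}\,\frac{U(tx)}{U(t)}\,dx.
\]
The ratio in the integrand is at most $1+x$ and tends to $x^{1-\beta}$. By dominated convergence,
\[
\Phi_t(z)\to\Gamma(2-\beta)z^\beta,\qquad\Phi_t'(z)\to\beta\,\Gamma(2-\beta)z^{\beta-1}\qquad(t\to\infty).
\]
By~\eqref{eq-der}, $|\Phi_t'(z)|\le1$. For $|\sigma|\le\delta t$, Lemma~\ref{lem-size} and Potter's bound give
\[
|\Phi_t(z)|\gg|z|\,U(t/|z|)/U(t)\gg|z|^p.
\]
As $2p>1$, dominated convergence applies once more:
\begin{align*}
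U(t)J_t(1/\Phi)&=\frac1{2\pi}\int_{-\delta t}^{\delta t}e^z\,\frac{\Phi_t'(z)}{\Phi_t(z)^2}\,d\sigma\\
&\to\frac\beta{\Gamma(2-\beta)}\cdot\frac1{2\pi}\int_\R e^zz^{-1-\beta}\,d\sigma=\frac1{\Gamma(2-\beta)\Gamma(\beta)}.
\end{align*}
The last step inverts the Laplace transform of $x^\beta/\Gamma(1+\beta)$ at $x=1$.

Choose $\eta<p-\frac12$. Then the error in Theorem~\ref{thm-comp} is $O(t^{-1/2})=o(1/U(t))$, uniformly in $v$ and $w$. The result follows from~\eqref{eq-U}, together with $\Gamma(2-\beta)\Gamma(\beta)=(1-\beta)\pi/\sin\beta\pi$ when $\beta<1$.
\end{proof}

\section{Higher order asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm-inf}(b)]
Since $\kappa<\beta$, we can choose $p$ and $\eta$ with $p-\eta>\kappa$. The error in Theorem~\ref{thm-comp} is then $O(t^{-\kappa})$.

The function $H(x)=G(x)-cx^{-\beta}$ is integrable on $(0,\infty)$ and is $O(x^{-q})$ there. Put $c_0=c\,\Gamma(1-\beta)$ and $c_1=\int_0^\infty H(x)\,dx$. Then $\Phi=\Phi_0+E$, where
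\[
\Phi_0(s)=c_0s^\beta+c_1s,\qquad E(s)=s\int_0^\infty(e^{-sx}-1)H(x)\,dx.
\]
As $1<q<2$, we have $|E|\ll|s|^q$ and
\[
|E'|\ll|s|^{q-1}+|s|\int_0^\infty x^{1-q}e^{-x/t}\,dx\ll|s|t^{2-q}.
\]
For small $\delta$, both $|\Phi|$ and $|\Phi_0|$ are comparable to $|s|^\beta$ on $\Omega$. Moreover $|\Phi_0'|\ll|s|^{\beta-1}\le t^{1-\beta}$, so~\eqref{eq-der} gives the second bound $|E'|\ll t^{1-\beta}$. With $b_0=t^{q-1-\beta}$, it follows that
\[
|(1/\Phi-1/\Phi_0)'|\ll|s|^{-2\beta}\bigl(|E'|+|E|/|s|\bigr)\ll t^{1-\beta}|s|^{-2\beta}\min\{|s|/b_0,1\}.
\]
The right side is decreasing in $|s|$, and $|s|\ge|b|$. Since $1<2\beta<2$,
\[
|J_t(1/\Phi-1/\Phi_0)|\ll t^{-\beta}\int_0^\infty b^{-2\beta}\min\{b/b_0,1\}\,db\ll t^{-\beta}b_0^{1-2\beta}=t^{-\kappa}.
\]

Finally, expand in a geometric series:
\[
1/\Phi_0=\sum_{j\ge1}(-c_1)^{j-1}c_0^{-j}s^{j(1-\beta)-1}.
\]
The terms with $j(1-\beta)\ge1$ sum to a function with derivative $O(1/|s|)$, so they contribute $O(t^{-1}\log t)$ to $J_t$. By~\eqref{eq-power}, each of the finitely many other terms contributes $d_jt^{-j(1-\beta)}+O(t^{-1})$, where
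\[
d_j=\frac{(-c_1)^{j-1}}{c_0^j\,\Gamma(1-j(1-\beta))}.
\]
In particular $d_1=c^{-1}d_\beta$. Terms with $j(1-\beta)\ge\kappa$ are absorbed in the error.
\end{proof}

\part{Finite measure}\label{part-fin}

In this part $k\ge2$, $r(t)=\bv\rho_{v,w}(t)$ and $\tilde v\tilde w=\bv^2\bar v\bar w$. Theorem~\ref{thm-comp} now reads
\begin{equation}\label{eq-fin}
\rho_{v,w}(t)=\bar v\bar w\,\bv\,J_t(1/\Phi)+O(t^{-p+k\eta}\log t).
\end{equation}
Taking $p$ close to $\beta$ and $\eta$ small already proves Theorem~\ref{thm-fin}(b).

\section{Proof of Theorem~\ref{thm-fin}(a)}

From $\Phi=s\hat G$ and $s\hat\zeta=\bv-\hat G$ we obtain
\begin{equation}\label{eq-exp}
\frac{\bv}\Phi=\frac1s+\frac{\hat\zeta}{\bv}+\frac\Psi{\bv},\qquad\Psi=\frac{s\hat\zeta^2}{\hat G}.
\end{equation}
The first step in estimating the quadratic term is to differentiate it, as in~\cite{G04} and~\cite[Section~11]{MT17}.

\begin{lemma}\label{lem-fin}
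\begin{itemize}
\item[(a)] $J_t(\hat\zeta)=\zeta(t)+O(t^{-p})$.
\item[(b)] $J_t(\Psi)=O(t^{-p}\log t)$ if $p>2$, and $J_t(\Psi)=O(t^{-(2p-2)})$ if $1<p<2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\hat G=\int I_0(\varphi)\,d\mu$ and $\hat\zeta=\int\!\int_0^\varphi I_0(x)\,dx\,d\mu$. By~\eqref{eq-I}, for $s\in\HH$ and $0\le j\le k-1$,
\begin{equation}\label{eq-n}
|\hat\zeta^{(j)}|+|\hat G^{(j+1)}|\ll n_j:=\int\varphi\,(\varphi\wedge t)^j(\varphi\wedge|s|^{-1})\,d\mu.
\end{equation}
By~\eqref{eq-mom}, for all $x>0$,
\begin{equation}\label{eq-mom2}
\int\varphi\,(\varphi\wedge x)^{k-1}\,d\mu=\int(\varphi\wedge x)^k\,d\mu+x^{k-1}\zeta(x)\ll x^{k-p}.
\end{equation}
In particular, $n_{k-1}\ll t^{k-p}/|s|$.

(a) Differentiating $s\hat\zeta=\bv-\hat G$ gives $s\hat\zeta^{(k)}=-\hat G^{(k)}-k\hat\zeta^{(k-1)}$. Hence $|\hat\zeta^{(k)}|\ll t^{k-p}/|s|^2$, and~\eqref{eq-inv} applies.

(b) Work on $\Omega$, where $1/\hat G$ is bounded. Put $N=1$ if $p>2$ and $N=|s|^{p-2}$ if $p<2$. Then $n_0\ll N$: in the first case $\varphi\in L^2$, and in the second we use~\eqref{eq-mom2} with $k=2$ and $x=1/|s|$. Define $L$ by
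\[
NL^{k-1}=t^{k-p}/|s|.
\]
Then $L\ge N$. This is clear for $p>2$, and for $p<2$ we have $L/N=(t|s|)^{2-p}|s|^{1-p}\ge1$. By H\"older's inequality,
\[
n_j\le n_0^{1-j/(k-1)}n_{k-1}^{j/(k-1)}\ll NL^j,\qquad0\le j\le k-1.
\]
So by~\eqref{eq-n}, the $j$th derivatives of $\hat\zeta$ and $\hat G'$ are $O(NL^j)$ in this range. Since $N\le L$, the $j$th derivative of $\hat G$ is $O(L^j)$, and by~\eqref{eq-quot} so is that of $1/\hat G$. Using $s\hat\zeta'=-\hat G'-\hat\zeta$, we compute
\[
\Psi'=-\frac{\hat\zeta^2+\hat\zeta\hat G'}{\hat G}-\frac{\bv\,\hat\zeta\hat G'}{\hat G^2}.
\]
Each term has exactly two factors from $\{\hat\zeta,\hat G'\}$. Differentiating $k-1$ more times gives
\[
|\Psi^{(k)}|\ll N^2L^{k-1}=Nt^{k-p}/|s|.
\]
Therefore $|J_t(\Psi)|\ll t^{-p}\int_{-\delta}^\delta N|s|^{-1}\,db$. The integral is $O(\log t)$ if $p>2$ and $O(t^{2-p})$ if $p<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fin}(a)]
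By~\eqref{eq-power}, $J_t(1/s)=1+O(t^{-k})$. Combining this with~\eqref{eq-fin}, \eqref{eq-exp} and Lemma~\ref{lem-fin},
\[
\rho_{v,w}(t)=\bar v\bar w\bigl(1+\zeta(t)/\bv\bigr)+O\bigl(t^{-p+k\eta}\log t+t^{-(2p-2)}\bigr).
\]
If $1<\beta<2$, take $p=\beta$ and $2\eta<2-\beta$; the error is $O(t^{-(2\beta-2)})$. If $\beta\ge2$, take $p$ close to $\beta$ and $\eta$ small; the error is $O(t^{-(\beta-\epsilon)})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson} J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Math. Surveys Monogr. \textbf{50}, Amer. Math. Soc., 1997.

\bibitem{AD} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001), 193--237.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge Univ. Press, 1987.

\bibitem{BMT} H.~Bruin, I.~Melbourne and D.~Terhesiu. Rates of mixing for nonMarkov infinite measure semiflows. \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019). arXiv:1607.08711.

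\bibitem{D98} D.~Dolgopyat. Prevalence of rapid mixing in hyperbolic flows. \emph{Ergodic Theory Dynam. Systems} \textbf{18} (1998), 1097--1114.

\bibitem{DN} D.~Dolgopyat and P.~N\'andori. Infinite measure renewal theorem and related results. \emph{Bull. Lond. Math. Soc.} \textbf{51} (2019).

\bibitem{Erickson} K.~B.~Erickson. Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} \textbf{151} (1970), 263--291.

\bibitem{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} \textbf{37} (1962/63), 221--234.

\bibitem{G04} S.~Gou\"ezel. Sharp polynomial estimates for the decay of correlations. \emph{Israel J. Math.} \textbf{139} (2004), 29--65.

\bibitem{G10} S.~Gou\"ezel. Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps. \emph{Israel J. Math.} \textbf{180} (2010), 1--41.

\bibitem{M07} I.~Melbourne. Rapid decay of correlations for nonuniformly hyperbolic flows. \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2421--2441.

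\bibitem{M09} I.~Melbourne. Decay of correlations for slowly mixing flows. \emph{Proc. Lond. Math. Soc.} \textbf{98} (2009), 163--190.

\bibitem{M18} I.~Melbourne. Superpolynomial and polynomial mixing for semiflows and flows. \emph{Nonlinearity} \textbf{31} (2018). arXiv:1710.02670.

\bibitem{MT12} I.~Melbourne and D.~Terhesiu. Operator renewal theory and mixing rates for dynamical systems with infinite measure. \emph{Invent. Math.} \textbf{189} (2012), 61--110.

\bibitem{MT13} I.~Melbourne and D.~Terhesiu. First and higher order uniform dual ergodic theorems for dynamical systems with infinite measure. \emph{Israel J. Math.} \textbf{194} (2013), 793--830.

\bibitem{MT17} I.~Melbourne and D.~Terhesiu. Operator renewal theory for continuous time dynamical systems with finite and infinite measure. \emph{Monatsh. Math.} \textbf{182} (2017), 377--431. arXiv:1404.2508.

\bibitem{MT20} I.~Melbourne and D.~Terhesiu. Renewal theorems and mixing for non Markov flows with infinite measure. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56} (2020). arXiv:1701.08440.

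\bibitem{Pollicott} M.~Pollicott. On the rate of mixing of Axiom A flows. \emph{Invent. Math.} \textbf{81} (1985), 413--426.

\bibitem{Sarig} O.~Sarig. Subexponential decay of correlations. \emph{Invent. Math.} \textbf{150} (2002), 629--653.

\bibitem{T15} D.~Terhesiu. Improved mixing rates for infinite measure-preserving systems. \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 585--614.

\bibitem{Young} L.-S.~Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} \textbf{110} (1999), 153--188.

\end{thebibliography}

\end{document}
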